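\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Curves with large girth and chromatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Curves with large girth and chromatic number}
\institute{}
\maketitle

\begin{abstract}
Pach and Tomon found $n$ curves in the plane whose disjointness graph has girth at least $r$ and chromatic number $\Omega(\frac1r\log n)$. We give a short, self-contained proof of their theorem. It applies Erd\H os's deletion argument to a random graph in which two integers $x$ and $y$ are adjacent with probability proportional to $|x-y|$. For $r\le\frac{\log n}{3\log\log n}$, the proof also removes the factor $\frac1r$, even for cover graphs of uniquely generated posets, where the order $\log n$ cannot be exceeded.
\end{abstract}

\section{Introduction}

This note concerns two kinds of graphs, one defined by partial orders and the other by curves.

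An element $y$ of a poset $(P,\prec)$ \emph{covers} $x$ if $x\prec y$ and no element lies strictly between them. The covering pairs are the edges of the \emph{cover graph} of $P$, the undirected version of its Hasse diagram. We call $P$ \emph{uniquely generated} if, whenever $x\prec y$, exactly one chain leads from $x$ to $y$ by covering steps.

A \emph{curve} is a continuous image of a closed interval in the plane. The \emph{disjointness graph} of a family of curves has the curves as its vertices and the disjoint pairs as its edges. The two notions are linked by the following fact, which goes back to Middendorf and Pfeiffer~\cite{MiP93}; see also Sinden~\cite{Si66}. We include a direct proof in Section~\ref{sec:curves}.

\begin{theorem}\label{thm:curves}
The cover graph of every finite poset is isomorphic to the disjointness graph of a family of curves.
\end{theorem}

The \emph{girth} of a graph is the minimum length of its cycles, and is infinite for a forest. Erd\H os~\cite{Er59} obtained graphs of large girth and large chromatic number by deleting the short cycles of a random graph. Bollob\'as~\cite{Bo77} showed that such graphs can be cover graphs; for fixed girth, his argument gives $n$ vertices and chromatic number $\Omega(\log n/\log\log n)$. Pach and Tomon~\cite{PaT19} improved this bound and deduced the following.

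\begin{theorem}[Pach and Tomon]\label{thm:main}
Let $r$ be a positive integer. For all sufficiently large $n$, some family of $n$ curves has a disjointness graph of girth at least $r$ and chromatic number $\Omega(\frac1r\log n)$.
\end{theorem}

Their posets are uniquely generated, and they showed that the cover graph of such a poset can always be colored with $\lfloor\log_2 n\rfloor+1$ colors. For general posets and fixed $r$, Suk and Tomon~\cite{SuT21} later reached the much larger chromatic number $n^{\Omega(1/r)}$. Their proof for large girth samples a point-line configuration, and uses the divisor bound and concentration inequalities. For related work on independent sets in cover graphs, see~\cite{BrN91,DoKKS24,MaP06,To26}.

Our aim is a simpler proof of Theorem~\ref{thm:main}. We obtain it in the following form. All logarithms without a subscript are natural.

\begin{theorem}\label{thm:poset}
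There is an absolute constant $c>0$ such that for all positive integers $n$ and $r$, some uniquely generated poset with $n$ elements has a cover graph of girth at least $r$ and chromatic number at least
$$c\cdot\min\{\log n,\ n^{1/(3r)}\}.$$
\end{theorem}

As $n^{1/(3r)}>\frac{1}{3r}\log n$, Theorems~\ref{thm:curves} and~\ref{thm:poset} imply Theorem~\ref{thm:main}, as well as the lower bounds for posets in~\cite{PaT19}. For $r\le\frac{\log n}{3\log\log n}$, we get chromatic number $\Omega(\log n)$ with a constant independent of $r$. This matches the upper bound for uniquely generated posets quoted above. The range of $r$ is also optimal up to a constant factor: a graph of chromatic number $\chi\ge3$ has a subgraph of minimum degree at least $\chi-1$, so girth $r$ forces $n\ge(\chi-2)^{\lfloor (r-1)/2\rfloor}$.

We keep the deletion scheme of~\cite{PaT19}, which descends from~\cite{Er59,Bo77}, and also their idea of making long edges more likely than short ones. The new ingredient is the random graph. In~\cite{PaT19}, the vertices are divided into blocks, and the edge probability grows exponentially with the distance between the blocks. Independent sets are then controlled by a lemma on random bipartite graphs, applied to all pairs of blocks, followed by a splitting argument. We use no blocks and let the probability grow \emph{linearly} with the distance. The union bound for independent sets then factors into geometric series, and the count of monotone paths reduces to the binomial theorem. The whole proof uses only first moments.

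\section{Cover graphs from a random graph}\label{sec:posets}

In a graph whose vertices are integers, a path is \emph{monotone} if its vertices appear in increasing order. A \emph{lens} is a cycle formed by two monotone paths with the same endpoints and no other common vertex.

\bigskip

\noindent\textit{Proof of Theorem~\ref{thm:poset}.} Put
$$k=\min\{\tfrac15\log n,\ n^{1/(3r)}\}.$$
We may assume that $k$, and hence $n$, exceeds any given absolute constant; otherwise an antichain will do, provided that $c$ is small enough. Let $N=2n$ and $m=\lceil N/k\rceil$, so that $N/m\le k$. We will find a graph $G$ on $\{1,\dots,N\}$ with
\begin{enumerate}
\item no independent set of more than $3m$ vertices,
\item at most $n/2$ lenses,
\item at most $n/2$ cycles of length less than $r$.
\end{enumerate}

Given such a graph, delete exactly $n$ vertices, including one from each lens and one from each cycle of length less than $r$. The remaining graph $H$ has $n$ vertices, girth at least $r$, and chromatic number at least $n/(3m)\ge k/7$. Any two vertices of $H$ are joined by at most one monotone path, since two different ones would form a lens between the vertex where they first part and the next vertex they share.

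For distinct vertices of $H$, write $x\prec y$ if $H$ has a monotone path from $x$ to $y$. This is a partial order, and every covering pair is an edge of $H$. Conversely, if $xy$ is an edge and $x\prec z\prec y$, then there is a second monotone path from $x$ to $y$, which is impossible. So $H$ is the cover graph of this poset, and the poset is uniquely generated.

\smallskip

To construct $G$, join each pair $x<y$ independently with probability
$$p_{xy}=\frac{y-x}{m^2}\le\frac{k^2}{N}<1.$$
We show that each of the three conditions fails with probability $o(1)$ as $k\to\infty$, uniformly in $n$ and $r$.

\smallskip

\noindent\emph{Independent sets.} Let $t=3m$. Describe a set of vertices $x_0<\dots<x_t$ by $x_0$ and the gaps $g_i=x_i-x_{i-1}$. The $i$th gap lies between $i(t+1-i)$ pairs of these vertices, so the set is independent with probability at most
$$\exp\Big(-\sum_{a<b}\frac{x_b-x_a}{m^2}\Big)=\prod_{i=1}^{t}\exp\Big(-\frac{i(t+1-i)}{m^2}\,g_i\Big).$$
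Sum over $x_0$ and, separately, over each $g_i\ge1$, using $\sum_{g\ge1}e^{-\lambda g}\le1/\lambda$ for $\lambda>0$. Since $t!\ge(t/e)^t$ and $m\ge 10n/\log n$, condition 1 fails with probability at most
$$N\prod_{i=1}^{t}\frac{m^2}{i(t+1-i)}=N\Big(\frac{m^t}{t!}\Big)^2\le N\Big(\frac e3\Big)^{6m}=o(1).$$

\noindent\emph{Lenses.} Fix $x<y$. A sequence $x=x_0<\dots<x_l=y$ is a path of $G$ with probability $m^{-2l}\prod_{i=1}^l(x_i-x_{i-1})$. The product counts the ways to choose numbers $z_1,\dots,z_l\in\mathbb Z+\frac12$ with
$$x<z_1<x_1<z_2<\dots<x_{l-1}<z_l<y.$$
The $2l-1$ inner terms form a subset of the $2N$-element set $\{\frac12,1,\frac32,\dots,N\}$, and this subset determines all the $x_i$ and $z_i$. Hence the expected number of monotone paths from $x$ to $y$ is at most
$$\sum_{l\ge1}\binom{2N}{2l-1}m^{-2l}\le\frac1m\Big(1+\frac1m\Big)^{2N}\le\frac{e^{2k}}{m}.$$
The two paths of a lens have no common edge, so they appear independently. Summing over $x$ and $y$, we see that the expected number of lenses is at most
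$$N^2\Big(\frac{e^{2k}}{m}\Big)^2\le k^2e^{4k}\le n^{4/5}\log^2 n=o(n).$$

\noindent\emph{Short cycles.} The expected number of cycles of length less than $r$ is at most
$$\sum_{l=3}^{r-1}N^l\Big(\frac{k^2}{N}\Big)^l\le k^{2r}\le n^{2/3}=o(n).$$

By Markov's inequality, conditions 2 and 3 also fail with probability $o(1)$. Thus, some outcome $G$ satisfies all three conditions.\hfill$\Box$

\section{From cover graphs to curves}\label{sec:curves}

Golumbic, Rotem and Urrutia~\cite{GoRU83} and Lov\'asz~\cite{Lo83} represented posets by graphs of continuous functions, with two graphs disjoint exactly when the elements are comparable. We wrap such a picture around an annulus, so that comparable elements meet after a full turn unless one covers the other. To our knowledge, the use of a cylinder for this purpose goes back to~\cite{MiP93}, and we claim no novelty for it.

\bigskip

\noindent\textit{Proof of Theorem~\ref{thm:curves}.} Label the elements $1,\dots,n$ so that $u\prec v$ implies $u<v$. For elements $v$ and $t$, let
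$$h_v(t)=\begin{cases}0&\text{if }v\preceq t,\\ 2&\text{if }t\prec z\prec v\text{ for some }z,\\ 1&\text{otherwise.}\end{cases}$$
Extend $h_v$ to the real interval $[1,n]$ by linear interpolation. Let $\gamma_v$ be the curve whose point at distance $t\in[1,n]$ from the origin has polar angle $\pi\,(h_v(t)+v/n)$.

Fix $u<v$, and put $\varepsilon=(v-u)/n\in(0,1)$. The curves $\gamma_u$ and $\gamma_v$ meet if and only if the continuous function
$$\delta(t)=h_v(t)-h_u(t)+\varepsilon$$
takes an even integer value. They are distinct curves, as $\delta(1)$ is not an integer. There are three cases.
\begin{itemize}
\item If $u$ and $v$ are incomparable, then $\delta(u)=1+\varepsilon$ and $\delta(v)=-1+\varepsilon$. So $\delta$ takes the value $0$.
\item If $u\prec z\prec v$ for some $z$, then $\delta(u)=2+\varepsilon$ and $\delta(v)=\varepsilon$. So $\delta$ takes the value $2$.
\item Suppose that $v$ covers $u$, and let $t$ be an integer. By transitivity, $h_u(t)\le h_v(t)$. The difference is not $2$, as this would mean $u\preceq t\prec z\prec v$ for some $z$. Hence $\delta(t)\in\{\varepsilon,1+\varepsilon\}$, and by interpolation $0<\delta<2$ on all of $[1,n]$.
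\end{itemize}
Therefore, $\gamma_u$ and $\gamma_v$ are disjoint exactly when $v$ covers $u$.\hfill$\Box$

\end{document}
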